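\documentclass[12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GM}{\mathbf{G}_{m}}
\newcommand{\QC}{\operatorname{QCoh}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Map}{\operatorname{Maps}}
\newcommand{\FUN}{\operatorname{Fun}^{\otimes}}
\newcommand{\spc}{\operatorname{spec}}

\title{Openness of Elliptic Loop Spaces}
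\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouaziz and Khan realize the elliptic loop space of a pluperfect stack $\YY$ as an open substack of $\Map(E,\YY)$. We give a short proof by writing this open down: it is the projection of the locus in $E\times\Map(E,\YY)$ where a single perfect complex vanishes. The same method gives Mayer--Vietoris in a few lines. Families of loops must be defined by a fibrewise support condition. We show that the theorem fails for a second definition, which the original paper identifies with this one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of the theorem of Bouaziz and Khan that elliptic loops form an open substack of a mapping stack \cite[Thm.~4.2]{BK1}. That theorem is the source of the algebraicity of elliptic loop spaces and of the formula for their tangent complexes. Throughout, $E$ is an elliptic curve with origin $e$ over a commutative $\mathbf{Q}$-algebra $k$.\footnote{This is the setting of \cite{BK1}. Our proof of openness does not use the characteristic.}

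\subsection{Elliptic loop spaces}

For a derived affine scheme $S$, write $\pi:E_S\to S$ for the base change of $E$. Consider the connective perfect complexes on $E_S$ that have finite support on every fibre of $\pi$. Their ind-completion $\HH_S$ is a tensor category under convolution. An $S$-point of the \emph{elliptic loop space} $L_E(\YY)$ is a tensor functor
\[ \QC(\YY)\longrightarrow\HH_S. \]
When $\YY$ is Tannakian, the Fourier--Mukai transform $\Phi$ turns such a functor into a map $E_S\to\YY$. The theorem asserts that the resulting morphism
\[ L_E(\YY)\longrightarrow\Map(E,\YY) \]
is an open immersion if $\YY$ is \emph{pluperfect}, meaning that in addition finitely many perfect complexes tensor-generate its derived category.

\subsubsection{The argument}

Let $G$ be the sum of the generators. Given $f:E_S\to\YY$, let $W\subset E_S$ be the open set where the perfect complex $\Phi^{-1}f^*G$ vanishes. A closed subset of an irreducible curve is finite as soon as it misses one point. The support condition over $s\in S$ therefore says only that $W$ has a point above $s$. This leads to the formula
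\[ L_E(\YY)\times_{\Map(E,\YY)}S=\pi(W), \]
whose right-hand side is open, and even quasi-compact. See Theorem~\ref{main}.

Testing at one point also proves Mayer--Vietoris. A line bundle on a non-empty affine curve has non-zero sections, and we deduce that a loop lies in a quasi-compact open of $\YY$ as soon as its base point does. See Theorem~\ref{MV}.

\subsubsection{Example: vector bundles}

Let $k$ be an algebraically closed field and $\YY=BGL_r$. We may take $G$ to be the sum of the standard representation and its dual. By the formula above and Serre duality, a vector bundle $V$ on $E$ is a loop exactly when $V\otimes L$ has no cohomology for some line bundle $L$ of degree $0$. This is the classical description of semistable bundles of degree $0$ by non-vanishing of theta functions.

\subsection{Families of loops}\label{ssec:families}

One point of the statement needs care. For $S=\spc(R)$, Definitions~2.1 and~4.1 of \cite{BK1} use the scalar extension $\HH_{\spc(k)}\otimes R$, and Corollary~3.3 there identifies it with $\HH_S$. In fact the two categories differ. With the scalar extension, the theorem is false already for $\YY=B\GM$ (Subsect.~\ref{ssec:BGm}).

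We therefore use $\HH_S$. This gives the functor of points announced in \cite[\S 1.3.2]{BK1}, and it is needed for the computation $L_E(B\GM)\simeq E\times B\GM$ made there. The sequel \cite{BK2} also defines loops by a support condition relative to $S$. The hypotheses on $\YY$ are unchanged. In particular, we do not assume that it is Artin or of finite type.

\subsection{Other approaches to openness}

The passage to Fourier--Mukai transforms and the reduction to tensor generators are due to Bouaziz and Khan, and we keep both. Their proof then spreads out the support condition from a point, by localization, reduction to external products and faithfully flat descent \cite[Lem.~4.6]{BK1}. That lemma is stated for an arbitrary scheme in place of $E$, and does not hold in that generality.\footnote{On $\mathbf{A}^2_{x,y}\times\mathbf{A}^1_s$, the perfect complex $\OO/(xs-1)$ vanishes over $s=0$ and is supported on a line in every other fibre.} The usual repair would be to invoke the semicontinuity of fibre dimension for proper morphisms \cite[13.1.5]{EGA}. The formula above removes this step altogether. What remains is the openness of $\pi$, which can be read off from a Weierstrass equation. Likewise, our proof of Mayer--Vietoris dispenses with tensor localizations and integral domains \cite[Lems.~2.6, 2.8, 3.12]{BK1}.

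In \cite{BK2} the theory is redeveloped over connective $E_\infty$-rings. Loops are there described in terms of homogeneous perfect complexes, and openness reappears as Theorem~11.1.4.\footnote{We have not been able to consult the full proof of that theorem, so our step-by-step comparison is with \cite{BK1}.} Our argument needs no structure theory of homogeneous complexes. For torus quotients, an open substack of $\Map(E,\YY)$ with Zariski codescent was constructed earlier by Sibilla and Tomasini \cite{ST}.

The idea of certifying an open condition by one acyclic twist comes from the theory of vector bundles on curves, notably Faltings' criterion for semistability \cite{Fal}. We borrow the idea but do not use the criterion. The Koszul argument in Lemma~\ref{conn} is also standard, cf.\ \cite[\S 6]{BoNe}. No result of \cite{BK1} or \cite{BK2} is used in our proofs.

\section{The tensor category \texorpdfstring{$\HH_S$}{H(S)}}

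This section sets up the objects that appear in the statement of the theorem.

\subsection{Recollections and conventions}

Schemes and stacks are derived, categories are $\infty$-categories, and gradings are homological. We write $\DD(\YY)$ for the category of quasi-coherent complexes on $\YY$, and $\QC(\YY)$ for its connective part. We keep the convention of \cite[\S 2.1]{BK1}, automatic for Artin stacks, that $\DD(\YY)$ is the stabilization of $\QC(\YY)$. Thus connective objects generate it under colimits and shifts. Perfect complexes are not assumed connective.

A \emph{tensor functor} is a $k$-linear symmetric monoidal functor that preserves colimits. A stack $\YY$ is \emph{Tannakian} if, for every $\XX$, pull-back identifies maps $\XX\to\YY$ with the groupoid $\FUN(\QC(\YY),\QC(\XX))^\simeq$ of tensor functors.

We use base change and the projection formula for qcqs schematic morphisms, and the fact that smooth proper push-forward preserves perfect complexes. On a qcqs scheme $X$, perfect complexes are compact in $\DD(X)$, and $\QC(X)$ is the ind-completion of the connective ones \cite[\S 9.6.1]{SAG}.

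For a perfect complex $P$ on such an $X$, put
\[ W(P):=\{x\in X \mid x^*P=0\}, \]
where $x^*$ is pull-back to the residue field. This is the complement of the support, and its formation commutes with pull-back. It is a quasi-compact open: locally on the classical truncation, $P$ is a finite complex of finite free modules, and exactness at $x$ is expressed by the non-vanishing of minors. By Nakayama's lemma, $P$ is zero (resp.\ connective) if every $x^*P$ is.

\subsection{Fourier--Mukai transform}

From now on $S=\spc(R)$ is affine. Convolution on $\DD(E_S)$ is given by $M\star N=m_*(M\boxtimes N)$, where $m$ is the group law, and its unit is $\OO_e$. Let $\PP$ be the normalized Poincar\'e bundle, which restricts to $\OO(x-e)$ on $\{x\}\times E$. Mukai's theorem states that
\[ \Phi:(\DD(E_S),\star)\longrightarrow(\DD(E_S),\otimes),\qquad M\mapsto p_{2,*}(p_1^*M\otimes\PP), \]
is a symmetric monoidal equivalence, with inverse
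\[ \Psi(F)=p_{1,*}\big(p_2^*(F\otimes\omega_{E_S/S})\otimes\PP^{-1}\big)[1]. \]
See \cite[Thm.~2.2, (3.7)]{Muk81} and \cite[\S 1]{Muk87}; the case of derived $S$ follows by extension of scalars from $k$.

Both functors preserve perfect complexes and commute with base change in $S$. Since $p_{1,*}$ has cohomological dimension $1$, the shift ensures that \emph{$\Psi$ preserves connective objects}. For a point $x$ of $E_S$ with values in a field $\kappa$, base change gives
\begin{equation}\label{eq:fibre}
x^*\Psi(F)\simeq\Gamma\big(E_\kappa,F_\kappa\otimes\OO(e-x)\big)[1].
\end{equation}

\subsection{Complexes with finite support}

\begin{definition}
Let $\Perf_0(E_S)$ be the category of perfect complexes on $E_S$ whose support meets each fibre of $\pi$ in a finite set.\footnote{This is the condition of \cite[Def.~3.1]{BK1}, because a coherent sheaf on an affine curve over a field has finite support if and only if its space of sections is finite-dimensional.} We denote its ind-completion by $\DD_0(E_S)$, and the ind-completion of its connective part by $\HH_S$.
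\end{definition}

By compactness of perfect complexes, we have full embeddings
\[ \HH_S\subset\DD_0(E_S)\subset\DD(E_S), \]
compatible with pull-back in $S$. The subcategory $\DD_0(E_S)$ is closed under colimits and finite limits. It contains $\OO_e$ and is closed under $\star$, since $m$ is smooth and proper and the sum of two finite subsets of a geometric fibre is finite.

The fibres $E_s$ are irreducible curves. Hence, for $P$ perfect,
\begin{equation}\label{eq:onto}
P\in\Perf_0(E_S)\quad\Longleftrightarrow\quad W(P)\to S\text{ is surjective}.
\end{equation}
Let $\eta_s$ be the generic point of $E_s$. The functor $\eta_s^*$ kills $\Perf_0(E_S)$ and preserves colimits, so
\begin{equation}\label{eq:generic}
\eta_s^*M=0\quad\text{for all }M\in\DD_0(E_S)\text{ and }s\in S.
\end{equation}

\subsection{Connective objects}

The next lemma serves only to translate between the connective and the stable conventions.

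\begin{lemma}\label{conn}
For $M\in\DD_0(E_S)$, the following are equivalent:
\begin{enumerate}
\item $M$ belongs to $\HH_S$;
\item $\Phi(M)$ is connective;
\item $M$ is connective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i)$\Rightarrow$(ii) we may take $M$ perfect and connective. By Nakayama we may then take $R$ to be an algebraically closed field. Now $M$ is an iterated extension of objects $\OO_x[n]$ with $n\geq0$, and each $\Phi(\OO_x)$ is a line bundle. The implication (ii)$\Rightarrow$(iii) holds because $\Psi$ preserves connective objects.

Assume (iii). Then $M$ is the filtered colimit of the connective perfect complexes $P$ mapping to it. By cofinality, it is enough to factor each $P\to M$ through a connective object of $\Perf_0(E_S)$. By compactness it factors through a map $u:P\to Q$ with $Q\in\Perf_0(E_S)$. As $\OO(e)$ is ample, $W(Q)$ is a finite union of loci $\{t\neq0\}$, where $t$ is a section of a positive power $L$ of $\OO(e)$. For each such $t$ we have $Q[t^{-1}]=0$, so some power $t^n$ kills $u$. Hence $u$ factors through the cofibre of $t^n:P\otimes L^{-n}\to P$. This cofibre is connective and perfect, and it vanishes on $W(P)\cup\{t\neq0\}$. Treating the sections one after another, we factor $u$ through a connective perfect complex that vanishes on $W(Q)$, and so lies in $\Perf_0(E_S)$.
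\end{proof}

Thus $\Phi$ identifies $(\HH_S,\star)$ with the full tensor subcategory of $\QC(E_S)$ consisting of those $F$ with $\Psi(F)\in\DD_0(E_S)$.

\section{Elliptic loop spaces}

\subsection{The definition}\label{ssec:def}

\begin{definition}
The \emph{elliptic loop space} of $\YY$ is the functor
\[ L_E(\YY):S\longmapsto\FUN(\QC(\YY),\HH_S)^\simeq. \]
\end{definition}

Let $\YY$ be Tannakian. Composition with $\Phi$ defines the canonical morphism $L_E(\YY)\to\Map(E,\YY)$, which is a monomorphism because $\Phi$ is fully faithful. We call $f:E_S\to\YY$ a \emph{loop} if it lies in the image. Any $f$ determines a tensor functor
\[ \widehat f:=\Psi f^*:(\DD(\YY),\otimes)\longrightarrow(\DD(E_S),\star), \]
which preserves perfect complexes. By Lemma~\ref{conn}, $f$ is a loop exactly when $\widehat f$ carries $\QC(\YY)$ into $\DD_0(E_S)$. Passing to shifts and colimits, we get
\begin{equation}\label{eq:loop}
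f\text{ is a loop}\quad\Longleftrightarrow\quad\widehat f\text{ takes values in }\DD_0(E_S).
\end{equation}

\subsection{Openness in the mapping stack}

\begin{theorem}\label{main}
For every pluperfect stack $\YY$, the canonical morphism $L_E(\YY)\to\Map(E,\YY)$ is a quasi-compact open immersion.
\end{theorem}

\subsubsection{Pluperfect stacks}

Following \cite[Def.~4.4]{BK1}, a Tannakian stack $\YY$ is \emph{pluperfect} if $\DD(\YY)$ is the closure of finitely many perfect complexes under colimits, finite limits and tensor products. Retracts are colimits, so the direct sum $G$ of these complexes generates by itself.

\subsubsection{Proof of Theorem~\ref{main}}

Given $f:E_S\to\YY$, put $W_f:=W(\widehat f(G))$. We claim that $f$ is a loop if and only if $W_f\to S$ is surjective.

If $f$ is a loop, then $W_f$ contains every $\eta_s$, by \eqref{eq:loop} and \eqref{eq:generic}. Conversely, if $W_f\to S$ is surjective, then $\widehat f(G)\in\DD_0(E_S)$ by \eqref{eq:onto}. The preimage of $\DD_0(E_S)$ under $\widehat f$ is closed under colimits, finite limits and tensor products. It is therefore all of $\DD(\YY)$, and $f$ is a loop.

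For a map $T\to S$ of affine schemes we have $W_{f_T}=W_f\times_ST$. By the claim, $f_T$ is a loop if and only if the image of $T$ lies in $\pi(W_f)$. This set is open because $\pi$ is smooth, and quasi-compact because $W_f$ is. Hence $L_E(\YY)\times_{\Map(E,\YY)}S$ is the quasi-compact open subscheme $\pi(W_f)$ of $S$. \qed

\begin{remark}
No constructibility theorem is hidden in the openness of $\pi$. The question is topological and local on $S$, so we may assume that $R$ is classical and that $E_S\smallsetminus e=\spc(B)$ is given by a Weierstrass equation. This chart is dense in every fibre, so it suffices to treat the opens $\{b\neq0\}$ with $b\in B$. Expand $b$ in the $R$-basis $\{x^i,x^iy\}_{i\geq0}$ of $B$. As the fibres are integral, $\{b\neq0\}$ meets $E_s$ if and only if some coefficient of $b$ is non-zero at $s$.
\end{remark}

\begin{remark}
The first half of the claim applies to any perfect complex in place of $G$. So $f$ is a loop if and only if $\Psi(f_s^*F)$ has finite support for every $s\in S$ and every perfect $F$ on $\YY$. This is the description announced in \cite[\S 1.3.2]{BK1}. Over an algebraically closed field $\kappa$, formula \eqref{eq:fibre} reduces it to a single vanishing: $\Gamma(E_\kappa,f^*G\otimes L)=0$ for some line bundle $L$ of degree $0$. In particular, $L_E(\YY)$ is stable under translation by $E$.
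\end{remark}

\subsection{Mayer--Vietoris and K\"unneth}

We now recover \cite[Thms.~4.9, 4.10]{BK1} from \eqref{eq:loop}. Evaluation at $e$ gives a morphism $L_E(\YY)\to\YY$.

\begin{theorem}[Mayer--Vietoris]\label{MV}
If $j:\UU\to\YY$ is a quasi-compact open immersion of Tannakian stacks, then
\[ L_E(\UU)\simeq L_E(\YY)\times_\YY\UU. \]
In particular, $L_E$ takes any cover of $\YY$ by such opens to a cover of $L_E(\YY)$ by quasi-compact open immersions.
\end{theorem}

\begin{proof}
Since $j^*j_*\simeq\mathrm{id}$, the functor $j^*:\DD(\YY)\to\DD(\UU)$ is essentially surjective. By \eqref{eq:loop}, a map to $\UU$ is thus a loop if and only if it is a loop in $\YY$. It remains to show that a loop $f:E_S\to\YY$ sending $e$ into $\UU$ factors through $\UU$. This is a condition on points, so we may assume that $S=\{s\}$ is the spectrum of a field.

Suppose that the non-empty open $V=f^{-1}(\UU)$ is not the whole curve. Then it is affine. By base change, $f^*j_*\OO_\UU$ is the push-forward of $\OO_V$. By \eqref{eq:fibre}, the complex $\eta_s^*\widehat f(j_*\OO_\UU)$ is a shift of the space of sections of a line bundle on the non-empty affine scheme $V_{\kappa(\eta_s)}$. It is therefore non-zero, contradicting \eqref{eq:generic}.
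\end{proof}

\begin{theorem}[K\"unneth]
The functor $L_E$ preserves cartesian squares of stacks that are perfect in the sense of \cite{BFN}.
\end{theorem}

\begin{proof}
We use the same two inputs as \cite{BK1}: perfect stacks are Tannakian \cite[Thm.~1.3]{BHL}, and they satisfy
\[ \DD(\YY_1\times_\XX\YY_2)\simeq\DD(\YY_1)\otimes_{\DD(\XX)}\DD(\YY_2) \]
by \cite[Thm.~1.2]{BFN}. This category is generated under colimits by external products. By \eqref{eq:loop}, a map to $\YY_1\times_\XX\YY_2$ is thus a loop if and only if both of its projections are. We conclude because $\Map(E,-)$ preserves fibre products.
\end{proof}

\subsection{Example: \texorpdfstring{$\YY=B\GM$}{Y = BGm}}\label{ssec:BGm}

Finally, we justify the choice of definition made in Subsect.~\ref{ssec:families}. Let $k$ be a field, and consider the variant
\[ L'_E(\YY):R\longmapsto\FUN(\QC(\YY),\HH_{\spc(k)}\otimes R)^\simeq. \]
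The stack $B\GM$ is pluperfect, with the characters of weights $\pm1$ as generators.

\begin{lemma}
The morphism $L'_E(B\GM)\to\Map(E,B\GM)$ induced by $\Phi$ is not an open immersion.
\end{lemma}

\begin{proof}
Suppose it is, and pull it back along the map $E\to\Map(E,B\GM)$ classifying $\PP$. The resulting open of $E$ contains $e$, which classifies the trivial bundle, so it contains the generic point. Let $K=k(E)$, and let $\delta\in E_K(K)$ be the rational point given by the generic point of $E$. Then the skyscraper $\OO_\delta=\Psi(\OO(\delta-e))$ lies in the image of $\HH_{\spc(k)}\otimes K\to\DD(E_K)$.

The source of this functor is generated under colimits by base changes of finitely supported complexes on $E$. All of these are killed by $\delta^*$, because $\delta$ lies over the generic point. But $\delta^*\OO_\delta\neq0$, a contradiction.
\end{proof}

\end{document}
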